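\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newenvironment{proof}{\noindent{\bf Proof.~}}{\hfill$\Box$\bigbreak}

\def\cD{{\cal D}}
\def\cM{{\cal M}}
\def\cT{{\cal T}}
\newcommand{\weight}{\mbox{\rm weight}}
\newcommand{\Visit}{\mbox{\sc Visit}}

\begin{document}

\title{Optimal Ancestry Labels from an Aligned Depth-First Search}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An {\em ancestry labeling} scheme names the nodes of a rooted tree so that two names suffice to tell
whether one node is an ancestor of the other. Fraigniaud and Korman proved in 2009 that
$\log_2 n+O(\log\log n)$ bits per name are enough, with linear construction time and constant query
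time. Dahlgaard, Knudsen and Rotbart (ICALP~'15) found a simpler scheme, based on approximating
the lengths of intervals.

We give a proof that is simpler still. Take the classical DFS interval scheme, visit the heavy child
first, and, on entering a node, round the counter up to a multiple of a suitable power of two.
The intervals remain nested, and a single double count bounds their sizes. The labels have
$\lceil\log_2 n\rceil+2\lceil\log_2\log_2 n\rceil+3$ bits, are assigned in linear time, and are decoded
in constant time. A query is just an interval containment test, which answers a question of
Fraigniaud and Korman.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Background}

We wish to give each node of an $n$-node rooted tree a short bit string, its {\em label}, so that the
labels of $u$ and $v$ determine whether $u$ is an ancestor of $v$. The classical
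solution~\cite{KNR92} runs a depth-first search (DFS) with a counter, and labels each node by the
interval of values that the counter takes in its subtree. Ancestry is then interval containment, and the
two endpoints cost $2\lceil\log n\rceil$ bits.\footnote{Logarithms are binary.}

A series of improvements led to $\log n+O(\sqrt{\log n})$ bits~\cite{AAKMR06}, against a lower bound of
$\log n+\Omega(\log\log n)$~\cite{ABR05}. Fraigniaud and Korman~\cite[Theorem~1]{FK09} then obtained
$\lceil\log n\rceil+6\lceil\log\log n\rceil+7$ bits, with linear construction time and constant query
time (see also~\cite{FK16}). Their labels describe two intervals each, and they asked whether
$\log n+O(\log\log n)$ bits can be achieved with the plain containment test.

The simplest earlier proof that we know is due to Dahlgaard, Knudsen and Rotbart~\cite{DKR15}, who use
$\lceil\log n\rceil+2\lceil\log\log n\rceil+3$ bits. A condensed account is given by Gawrychowski,
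Janczewski and {\L}opusza\'nski~\cite[Section~3.1]{GJL21}. In that scheme, once the descendants of a
node have been placed, the {\em length} of its interval is rounded up to a number of the form
$\lfloor(1+\varepsilon)^j\rfloor$. This has three consequences.
\begin{enumerate}
\item The interval of a child may stick out of that of its parent. Containment has to be replaced by a
weaker invariant, and the range occupied by a subtree has to be tracked separately from the interval of
its root.
\item The lengths being rounded include earlier rounding errors, so the errors compound. They are bounded
by a simultaneous induction on two inequalities in~\cite{DKR15}, and by a recurrence over the heavy path
decomposition in~\cite{GJL21}.
\item A query has to evaluate $\lfloor(1+\varepsilon)^j\rfloor$, where
$1+\varepsilon=2^{1/\lceil\log n\rceil}$.
\end{enumerate}

\subsection{Our results}

We prove the theorem of~\cite{FK09}, including both time bounds, with the smaller label size
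of~\cite{DKR15}. Our scheme rounds the {\em starting point} of an interval, {\em before} the descendants
are placed, and none of the three issues arises. The intervals are the true DFS intervals of one
counter, so correctness is the classical argument. The loss at a node is bounded in terms of its number
of descendants alone, so the losses add up, and a double count replaces the induction. Both endpoints are
stored exactly, and are recovered by shifts, additions and subtractions. Since the query is a containment
test, the question of~\cite{FK09} has a positive answer; we are not aware of an earlier one.
The proof is self-contained.

\subsection{Related work}

The ingredients are known. Heavy and light nodes, and the bound on the number of light nodes above a
given node, go back to Sleator and Tarjan~\cite{ST83}. Intervals with endpoints at multiples of a power of
two appear in~\cite{FK09}, which builds on a scheme for shallow trees~\cite{FK09b}. From~\cite{DKR15},
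the closest work, we take the idea of modifying the classical DFS with a relative precision of about
$1/\log n$, ordering the children so that a whole heavy path pays for rounding only once. Using the
trailing zeros of an aligned number to make room for other data is a technique of Alstrup, Dahlgaard and
Knudsen for adjacency in trees~\cite{ADK15}. It was later applied to routing~\cite{GJL21} and to graphs of
bounded treewidth~\cite{R26}, in each case together with approximated lengths. Our contribution is the
observation that, for ancestry, alignment alone suffices and no length needs to be approximated.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $T$ be a tree with root $r$. A node $u$ is an {\em ancestor} of $v$, and $v$ a {\em descendant} of
$u$, if $u\neq v$ and the path from $v$ to $r$ passes through $u$. The subtree $T_u$ consists of $u$ and
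its descendants, and $\weight(u)$ is its number of nodes. For each non-leaf node, one child of maximum
weight is declared {\em heavy}, and the other children are {\em light}. A light child weighs no more than
its heavy sibling, so its parent weighs at least twice as much as it does.

We work in the model of~\cite{FK09}. Write $\cT(n)$ for the rooted trees with at most $n$ nodes. An
{\em ancestry labeling scheme} for $\cT(n)$ consists of a {\em marker} $\cM$, which gives a label $L(u)$
to each node $u$ of a tree $T\in\cT(n)$, and a {\em decoder} $\cD$, which has no access to $T$ and
satisfies
\[
\cD(L(u),L(v))=1 \iff \mbox{$u$ is an ancestor of $v$.}
\]
The {\em label size} is the length of the longest label. Time is measured on a RAM with words of
$\Omega(\log n)$ bits. The only arithmetic we use is addition, subtraction, shifts and comparisons.

\paragraph{Notations.}
We write $[a,b]$ for the set of integers from $a$ to $b$, so that $|[a,b]|=b-a+1$. Fix $n\geq 2$. The
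scheme for $\cT(n)$ has two constants, $\ell=\lceil\log n\rceil$ and $c=\lceil\log\log n\rceil$. They
satisfy $\log n\leq\ell\leq 2^c$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Aligning the intervals}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Describe an interval by its starting point and its length. If the starting point is a multiple of $2^k$,
its last $k$ bits can be omitted and spent on the length. We therefore ask nodes of large weight to start
at multiples of large powers of two.

\begin{definition}\label{def:level}
The {\em level} $k(u)$ of a node $u$ is the least integer $k\geq 0$ such that $\weight(u)\leq 2^{k+c+1}$.
\end{definition}

The level of a child is at most that of its parent. Moreover, rounding an integer up to a multiple of
$2^{k(u)}$ increases it by at most
\begin{equation}\label{eq:loss}
2^{k(u)}-1\;\leq\;\weight(u)/\log n .
\end{equation}
Indeed, this is clear if $k(u)=0$, and otherwise minimality gives
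$\weight(u)>2^{k(u)+c}\geq 2^{k(u)}\log n$.

We cannot afford this loss at every node. But the first child that a DFS visits can start where its parent
starts, and that point is already aligned. So we visit the heavy child first.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The $\log n+2\log\log n+O(1)$ ancestry labeling scheme}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{theorem}\label{theo:main}
The family $\cT(n)$ has an ancestry labeling scheme of label size
$\lceil\log n\rceil+2\lceil\log\log n\rceil+3$ whose marker runs in linear time and whose decoder runs in
constant time. Each label encodes one interval, and the decoder tests containment.
\end{theorem}

\subsection{The marker algorithm $\cM$}

\subsubsection{The interval assignment}

Given $T\in\cT(n)$, the marker sets a global counter $t$ to $0$ and calls $\Visit(r)$.

\begin{center}
\fbox{\begin{minipage}{0.82\linewidth}
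$\Visit(u)$:
\begin{enumerate}\setlength{\itemsep}{0pt}
\item Replace $t$ by the least multiple of $2^{k(u)}$ that is at least $t$. Set $a(u)\leftarrow t$.
\item Call $\Visit(v)$ for each child $v$ of $u$, starting with the heavy one.
\item Set $b(u)\leftarrow t$, and then $t\leftarrow t+1$.
\end{enumerate}
\end{minipage}}
\end{center}

\noindent The interval of $u$ is $I(u)=[a(u),b(u)]$.

\begin{claim}\label{claim:nested}
A node $u$ is an ancestor of a node $v$ if and only if $I(v)\subsetneq I(u)$.
\end{claim}

\begin{proof}
We may assume $u\neq v$. The counter never decreases, and it increases at the end of each call. If $u$ is
an ancestor of $v$, then $\Visit(v)$ runs within Step~2 of $\Visit(u)$, so
$a(u)\leq a(v)\leq b(v)<b(u)$. If $v$ is an ancestor of $u$, the containment is reversed. Otherwise one
call ends before the other begins, and the two nonempty intervals are disjoint.
\end{proof}

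\begin{lemma}\label{lemma:main}
Every node $u$ satisfies $|I(u)|\leq 2\,\weight(u)$.
\end{lemma}

\begin{proof}
The size of $I(u)$ is the total increase of $t$ during Steps~2 and~3 of $\Visit(u)$. Each node of $T_u$
contributes $1$ in its own Step~3. The rest comes from Step~1 at the descendants $v$ of $u$.

If $v$ is heavy, its Step~1 directly follows Step~1 of its parent, whose level is at least $k(v)$. So $t$
is already a multiple of $2^{k(v)}$, and does not move. If $v$ is light, we apply~(\ref{eq:loss}). Hence
\[
|I(u)|\;\leq\;\weight(u)+\frac{1}{\log n}\sum_{\text{light descendants $v$ of $u$}}\weight(v).
\]
The sum counts each node $x$ of $T_u$ once for every light node $v\neq u$ on the path from $x$ up to $u$.
The weight at least doubles from each such $v$ to its parent, so $x$ is counted at most $\log n$ times.
The sum is therefore at most $\weight(u)\log n$.
\end{proof}

\subsubsection{The label assignment}

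Let $u$ be a node and let $k=k(u)$. The label $L(u)$ consists of three integers, written in binary from
left to right and padded with leading zeros to the widths shown:
\[
L(u)\;=\;
\underbrace{\boxed{\;a(u)/2^{k}\;}}_{\ell+1-k\text{ bits}}\;
\underbrace{\boxed{\;b(u)-a(u)\vphantom{2^k}\;}}_{k+c+2\text{ bits}}\;
\underbrace{\boxed{\;k\vphantom{(2^k)}\;}}_{c\text{ bits}} .
\]

\begin{lemma}\label{lemma:labels}
The three integers fit in their fields, so each label has $\ell+2c+3$ bits. The marker runs in time
$O(|T|)$.
\end{lemma}

\begin{proof}
By Step~1, $2^k$ divides $a(u)$. Since $a(r)=0$, Claim~\ref{claim:nested} and Lemma~\ref{lemma:main} give
$a(u)\leq b(r)<2n\leq 2^{\ell+1}$. Lemma~\ref{lemma:main} and Definition~\ref{def:level} give
$b(u)-a(u)<2\,\weight(u)\leq 2^{k+c+2}$. Finally, $\weight(u)\leq 2^\ell$ gives $k\leq\ell-1<2^c$.

One bottom-up pass finds the weights and the heavy children. One scan of $1,2,\dots,|T|$ lists the level
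of each possible weight. The DFS then spends constant time per node, because Step~1 computes
$2^k\lfloor(t+2^k-1)/2^k\rfloor$ by shifts, and the label is assembled by shifts and additions.
\end{proof}

For example, let $n=64$, and let $T$ be a root with two paths of $33$ and $30$ nodes hanging from it. From
the bottom up, the longer path receives $[0,0],\dots,[0,32]$. The top node of the shorter path has
level~$1$, so the counter jumps from $33$ to $34$, and this path receives $[34,34],\dots,[34,63]$. The
label of its top node has the fields $17$, $29$ and $1$. The root receives $[0,64]$.

\subsection{The decoder $\cD$}

The decoder reads $k$ from the last $c$ bits of $L(u)$, and so learns the widths of the other two fields.
It shifts the first field left by $k$ bits to get $a(u)$, and adds the second field to get $b(u)$. It does
the same with $L(v)$, and outputs $1$ exactly when $I(v)\subsetneq I(u)$.

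\begin{lemma}\label{lemma:decoder}
The decoder is correct and runs in constant time.
\end{lemma}

\begin{proof}
Correctness is Claim~\ref{claim:nested}. A label occupies $O(1)$ words, and splitting it at a known
position takes two shifts and a subtraction. The containment test compares the endpoints.
\end{proof}

Lemmas~\ref{lemma:labels} and~\ref{lemma:decoder} together prove Theorem~\ref{theo:main}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The classical interval scheme reaches $\log n+O(\log\log n)$ bits once its counter is aligned and heavy
children are visited first. In particular, a single family of at most $2^{\ell+2c+3}=O(n\log^2 n)$
intervals represents every tree of $\cT(n)$ by containment. The lower bound of~\cite{ABR05} implies that
any such family has $\Omega(n\log n)$ members. Our argument does not decide whether the second logarithmic
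factor is needed.

\begin{thebibliography}{99}

\bibitem{AAKMR06}
S.~Abiteboul, S.~Alstrup, H.~Kaplan, T.~Milo and T.~Rauhe.
Compact labeling scheme for ancestor queries.
{\em SIAM J. Comput.} 35(6), 2006.

\bibitem{ABR05}
S.~Alstrup, P.~Bille and T.~Rauhe.
Labeling schemes for small distances in trees.
{\em SIAM J. Discrete Math.} 19(2), 2005.

\bibitem{ADK15}
S.~Alstrup, S.~Dahlgaard and M.~B.~T.~Knudsen.
Optimal induced universal graphs and adjacency labeling for trees.
In {\em FOCS}, 2015. arXiv:1504.02306.

\bibitem{DKR15}
S.~Dahlgaard, M.~B.~T.~Knudsen and N.~Rotbart.
A simple and optimal ancestry labeling scheme for trees.
In {\em ICALP}, 2015. arXiv:1407.5011.

\bibitem{FK09b}
P.~Fraigniaud and A.~Korman.
Compact ancestry labeling schemes for trees of small depth.
arXiv:0902.3081, 2009.

\bibitem{FK09}
P.~Fraigniaud and A.~Korman.
An optimal labeling scheme for ancestry queries.
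arXiv:0909.2733, 2009.

\bibitem{FK16}
P.~Fraigniaud and A.~Korman.
An optimal ancestry labeling scheme with applications to XML trees and universal posets.
{\em J. ACM} 63(1), 2016. arXiv:1611.02589.

\bibitem{GJL21}
P.~Gawrychowski, W.~Janczewski and J.~{\L}opusza\'nski.
Shorter labels for routing in trees.
In {\em SODA}, 2021. arXiv:2003.06691.

\bibitem{KNR92}
S.~Kannan, M.~Naor and S.~Rudich.
Implicit representation of graphs.
{\em SIAM J. Discrete Math.} 5(4), 1992.

\bibitem{R26}
N.~Rotbart.
Adjacency labeling schemes of size $\log n+O(\log\log^* n)$ for graphs of bounded treewidth.
arXiv:2611.03620, 2026.

\bibitem{ST83}
D.~D.~Sleator and R.~E.~Tarjan.
A data structure for dynamic trees.
{\em J. Comput. Syst. Sci.} 26(3), 1983.

\end{thebibliography}

\end{document}
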